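\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfR}{\mathsf R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bsl}{\backslash}
\newcommand{\mb}{\boldsymbol}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
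\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Farey points of fixed denominator]{Equidistribution of Farey points of fixed denominator in covers of $\SL(n+1,\Z)\bsl\SL(n+1,\R)$ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heersink found the limiting distribution of the Farey points of denominator at most $Q$ on expanding horospheres in an arbitrary finite cover $\Delta\bsl\SL(n+1,\R)$ of the space of lattices. We remove the average over the denominator $q$. For congruence covers, and so for all covers when $n\geq2$, equidistribution holds as $q\to\infty$ without restriction. Our main result concerns noncongruence covers, where we prove equidistribution with a power saving for all but $O(Q^{1/2+\varepsilon})$ denominators $q\leq Q$. It follows from a bound for the Kloosterman sums of a class of unitary representations, and in that class the exponent $1/2$ is best possible. We give applications to orbits of primitive lattice points, to modular symbols modulo a prime, and to Frobenius numbers.
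\end{abstract}

\maketitle

\section{Introduction}

A Farey point of dimension $n$ and denominator $q$ is a point $\mb p/q\in\R^n$ for which $(\mb p,q)$ is a primitive vector of $\Z^{n+1}$. Marklof \cite{M1} placed the Farey points of denominator at most $Q$ on an expanding horosphere in $\SL(n+1,\Z)\bsl\SL(n+1,\R)$ and determined their limiting distribution, with applications to Frobenius numbers and to spacing statistics \cite{M2}. Building on \cite{M3}, Heersink \cite{H} obtained the distribution on each sheet of an arbitrary finite cover $\Delta\bsl\SL(n+1,\R)$. This controls the Farey points that come from prescribed orbits of $\Delta$.

For the trivial cover more is known. Li \cite{Li} gave a rate of convergence, and Einsiedler, Mozes, Shah and Shapira \cite{EMSS} showed that the points with a single denominator $q$ already equidistribute. Their theorem was made effective by Lee and Marklof \cite{LM}, El-Baz, Huang and Lee \cite{EHL}, and El-Baz, Lee and Str\"ombergsson \cite{ELS}. The effective proofs use bounds for Kloosterman sums, as does the case $n=1$ \cite{M4}.

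When $n\geq2$, every $\Delta$ is a congruence subgroup \cite{BLS,Me}, and these methods can be adapted to the cover. When $n=1$ there are noncongruence subgroups, and no analogue of Weil's bound is known for their Kloosterman sums. The spectral estimates for such sums involve a sum over the modulus \cite{GS}. The same difficulty appears in the conjecture of Mazur and Rubin that modular symbols of fixed denominator equidistribute modulo a prime. That conjecture is known on average over $q\leq Q$, by Lee and Sun \cite{LS} and Constantinescu and Nordentoft \cite{CN}, and for individual $q$ in special cases that come from congruence characters \cite{CN}. In the related Gaussian problem, zur Verth \cite{V} recently restricted the average to squarefree $q$. Closest to our work in method are the theorems of Bourgain and Kontorovich \cite{BK1,BK2} and Zhang \cite{Zh}. They show that certain thin orbits represent all admissible integers up to $Q$ apart from an exceptional set, of size $O(Q^{1-\eta})$ for some $\eta>0$ in \cite{BK1,Zh}. They give lower bounds for the number of representations rather than equidistribution.

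In this paper we prove equidistribution for individual denominators in every finite cover. In the noncongruence case we must allow $O(Q^{1/2+\varepsilon})$ exceptional denominators up to $Q$. The proof uses the circle method and, as in \cite{BK2}, cuts a continued fraction into many blocks. The main new ingredients are an orthogonality estimate and a two-dimensional large sieve inequality for sums over products of blocks. We combine them with the multiplicity argument of Sarnak and Xue \cite{SX} and Gamburd \cite{Ga}.

In Section \ref{S:results} we fix notation and state the results. In Section \ref{S:equid} we treat congruence covers and reduce the general case to an estimate for Kloosterman sums. That estimate is proved in Section \ref{S:Kl}. Section \ref{S:app} contains the applications.

\section{Farey points of fixed denominator and horospheres in $\SL(n+1,\R)$}\label{S:results}

Let $G=\SL(n+1,\R)$ and $\Gamma=\SL(n+1,\Z)$, and let $\Gamma(r)$ be the principal congruence subgroup of level $r$. Write $e(x)=e^{2\pi ix}$. As in \cite{H}, put
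\[H=\{M\in G:(\mb0,1)M=(\mb0,1)\},\qquad
h(\mb x)=\begin{pmatrix}I_n&\mb0^t\\-\mb x&1\end{pmatrix},\qquad
a(y)=\begin{pmatrix}y^{1/n}I_n&\mb0^t\\\mb0&y^{-1}\end{pmatrix}.\]
Fix a subgroup $\Delta\subseteq\Gamma$ of finite index. Let $\T^n_\Delta=\R^n/\{\mb x\in\Z^n:h(\mb x)\in\Delta\}$, with Lebesgue probability measure $\lambda_\Delta$, and let $\FF_\Delta[q]\subseteq\T^n_\Delta$ be the set of Farey points of denominator exactly $q$.

The space $\Sigma_\Delta=\Delta\bsl\Gamma H$ is a disjoint union of finitely many closed $H$-orbits, which we call sheets. They correspond to the $\Delta$-orbits of primitive vectors: the sheet of $\mb a$ is $\Delta\bsl\Delta\gamma H$, where $\gamma\in\Gamma$ and $\mb a\gamma=(\mb0,1)$. Let $\mu_{\mb a}$ be its $H$-invariant probability measure. The point $\Delta h(\mb p/q)a(q)$ lies on the sheet of $(\mb p,q)$.

A single denominator need not meet every sheet, so the limiting measure depends on $q$. Let $\Delta'$ be the largest normal subgroup of $\Gamma$ contained in $\Delta$. Choose $m\geq3$ so that $\Delta'\Gamma(m)$ is the smallest of the groups $\Delta'\Gamma(r)$ and $h(m\Z^n)\subseteq\Delta'$. Then $\Delta_1=\Delta'\cap\Gamma(m)$ is normal in $\Gamma$, and
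\begin{equation}\label{E:closure}
\T^n_{\Delta_1}=\R^n/m\Z^n,\qquad \Gamma(m)\subseteq\Delta_1\Gamma(r)\quad\text{for all }r.
\end{equation}
If $\Delta$ is a congruence subgroup, then $\Delta_1=\Gamma(m)$. Define $\nu_q$ as the average of $\mu_{\mb a}$ over the finitely many $\Delta_1$-orbits of primitive vectors $\mb a$ with $a_{n+1}\equiv q\pmod m$. It is a probability measure on $\Sigma_\Delta$ that depends only on $q\bmod m$. For a function $f$ on $\T^n_\Delta\times\Sigma_\Delta$, put
\[D_q(f)=\frac1{\#\FF_\Delta[q]}\sum_{\mb r\in\FF_\Delta[q]}f(\mb r,\Delta h(\mb r)a(q))-\int f\,d\lambda_\Delta\,d\nu_q.\]
We write $\|f\|_\Lip$ for the sum of the supremum norm and the Lipschitz constant of $f$.

\begin{theorem}\label{T:main}
\begin{enumerate}[(a)]
\item Suppose that $\Delta$ is a congruence subgroup, as is always the case if $n\geq2$. Then $D_q(f)\to0$ as $q\to\infty$, for every bounded continuous $f$.
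\item Let $n=1$, let $\Delta$ be any subgroup of finite index, and let $\varepsilon>0$. There are $\delta>0$ and a set $\mcE\subseteq\N$, with $\#(\mcE\cap[1,Q])\ll Q^{1/2+\varepsilon}$, such that
\[D_q(f)\ll\|f\|_\Lip\,q^{-\delta}\]
for all $q\notin\mcE$ and all Lipschitz $f$. The implied constants depend only on $\Delta$ and $\varepsilon$.
\end{enumerate}
\end{theorem}

Since $h(\mb r)a(Q)=h(\mb r)a(q)a(Q/q)$, summing over $q\leq Q$ recovers the main equidistribution theorem of Heersink \cite[Theorem 5]{H}. Part (b) also applies to almost every member of any set of denominators whose counting function is $\gg Q^{1/2+2\varepsilon}$, for instance to almost every prime. Part (a) is an adaptation of known arguments, and the substance of the theorem is part (b).

To state the estimate behind it, let $\mcM$ be the monoid of matrices in $\SL(2,\Z)$ with nonnegative entries. It is freely generated by $\sfL=\smat1011$ and $\sfR=\smat1101$. For $w\in\mcM$, let $|w|$ be the sum of the entries, and put
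\[x(w)=\frac{w_{11}+w_{21}}{|w|},\qquad s(w)=\frac{w_{11}+w_{12}}{|w|}.\]
The words with $|w|=q$ correspond bijectively to the reduced fractions $p/q\in(0,1)$, through
\begin{equation}\label{E:g}
\sfL w\sfR=\begin{pmatrix}*&b\\p&q\end{pmatrix},\qquad x(w)=\frac pq,\qquad s(w)=\frac bq,\qquad bp\equiv-1\pmod q.
\end{equation}
We say that a finite-dimensional unitary representation $\rho$ of $\mcM$ has \emph{property} (M) if there is $\kappa>0$ such that
\begin{equation}\tag{M}
\Big\|\sum_{w\in\mcM}\rho(w)\phi(w)W(w/T)\Big\|\ll r^3\|W\|_\Lip\,T^{2-\kappa}
\end{equation}
for all $T\geq1$, all $r\in\N$, all functions $\phi$ on $\SL(2,\Z/r\Z)$ with $|\phi|\leq1$, and all Lipschitz functions $W$ on the real $2\times2$ matrices that are supported in $[0,2]^4$. This is an equidistribution hypothesis with a full average over the denominator.

\begin{theorem}\label{T:Kl}
\begin{enumerate}[(a)]
\item Let $\rho$ have property \textup{(M)}, and let $\varepsilon>0$. There are $\delta>0$ and a set $\mcE\subseteq\N$, with $\#(\mcE\cap[1,Q])\ll Q^{1/2+\varepsilon}$, such that
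\[\Big\|\sum_{|w|=q}\rho(w)\,\Phi(x(w),s(w))\Big\|\ll\|\Phi\|_\Lip\,q^{1-\delta}\]
for all $q\notin\mcE$ and all Lipschitz functions $\Phi$ on $[0,1]^2$.
\item Property \textup{(M)} holds for every unitary representation of $\SL(2,\Z)$ that has finite image and has no nonzero $\Gamma(r)$-fixed vector for any $r$.
\item There is a representation of $\mcM$ with property \textup{(M)} for which $\mcE$ must contain all large odd squares. Hence the exponent $1/2$ in \textup{(a)} cannot be lowered.
\end{enumerate}
\end{theorem}

\begin{remark}
We expect that Theorem \ref{T:main}(b) holds with $\mcE$ empty, and we do not prove this. The example in Theorem \ref{T:Kl}(c) is the theta multiplier, which comes from the metaplectic group and not from $\SL(2,\Z)$. It does not show that Theorem \ref{T:main}(b) is sharp. It shows that a smaller exponent would require information beyond (M) and multiplicativity on $\mcM$.
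\end{remark}

We turn to applications. As in \cite{H}, let $\bA$ be a nonempty union of $\Delta$-orbits of primitive vectors. Let $\Sigma_\bA$ be the union of their sheets, and let $\FF_\bA[q]=\{\mb p/q\in\FF_\Delta[q]:(\mb p,q)\in\bA\}$. Call $q$ \emph{admissible} if it is congruent modulo $m$ to the last coordinate of a vector in $\bA$.

\begin{corollary}\label{C:orbit}
Let $q\to\infty$ through admissible values, avoiding $\mcE$ if $\Delta$ is not a congruence subgroup. Then $\nu_q(\Sigma_\bA)\gg1$ and $\#\FF_\bA[q]\sim\nu_q(\Sigma_\bA)\,\#\FF_\Delta[q]$, and $\FF_\bA[q]$ equidistributes in $\T^n_\Delta$.
\end{corollary}

\begin{corollary}\label{C:modsym}
Let $\ell$ be prime, and let $\psi:H_1(X_0(M),\mathrm{cusps};\Z)\to\Z/\ell\Z$ be a homomorphism. Suppose that the kernel of $\gamma\mapsto\psi(\{\infty,\gamma\infty\})$ on $\Gamma_0(M)$ is not a congruence subgroup. For each $\varepsilon>0$ there is $\delta>0$ such that, for all but $O(Q^{1/2+\varepsilon})$ integers $q\leq Q$,
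\[\#\{b:\ b/q\in I,\ \gcd(b,q)=1,\ \psi(\{\infty,b/q\})=c\}=\Big(\frac{|I|}{\ell}+O(q^{-\delta})\Big)\varphi(q)\]
uniformly for $c\in\Z/\ell\Z$ and intervals $I\subseteq(0,1)$.
\end{corollary}

Finally, let $F(\mb a)$ denote the Frobenius number of $\mb a$, and let $\Psi_{n+1}(R)$ be Marklof's limit distribution \cite{M1}. It is the probability that the covering radius of the standard simplex, with respect to a random unimodular lattice in $\R^n$, exceeds $R$.

\begin{corollary}\label{C:Frob}
Let $n\geq2$, and let $\mcD\subseteq(0,1)^n$ be compact, of positive measure and with boundary of measure zero. As $q\to\infty$ through admissible values, the proportion of the vectors $\mb a=(\mb p,q)\in\bA$ with $\mb p/q\in\mcD$ that satisfy $F(\mb a)>R(a_1\cdots a_{n+1})^{1/n}$ tends to $\Psi_{n+1}(R)$.
\end{corollary}

\section{Equidistribution in $\Delta\bsl G$}\label{S:equid}

We prove Theorem \ref{T:main}, assuming Theorem \ref{T:Kl}. Pulling $f$ back to a finite cover, we may suppose that $\Delta=\Delta_1$.

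\begin{proof}[Proof of Theorem \ref{T:main}(a)]
We follow the approach of \cite{M4,LM,EHL}, keeping track of the level. Here $\Delta=\Gamma(m)$, and the orbits are the primitive classes modulo $m$. Fix such a class $\mb a$ with $a_{n+1}\equiv q$, and let
\[P=\{\mb p\bmod mq:\ \gcd(\mb p,q)=1,\ (\mb p,q)\equiv\mb a\bmod m\}.\]
Its size $q^n\prod_{\ell\mid q,\,\ell\nmid m}(1-\ell^{-n})$ does not depend on $\mb a$. It therefore suffices to show that the points coming from $P$ equidistribute for $\lambda_\Delta\times\mu_{\mb a}$. We may take $f$ to have compact support.

Fix $\gamma_0\in\Gamma$ with $\mb a\gamma_0\equiv(\mb0,1)$, and use it to identify the sheet with $(H\cap\Gamma(m))\bsl H$. For $\mb p\in P$, choose $\gamma\equiv\gamma_0\pmod m$ with $(\mb p,q)\gamma=(\mb0,1)$. Then, with column vectors $\mb s,\mb b$,
\[\gamma=\begin{pmatrix}Z&\mb s\\-\mb pZ/q&t\end{pmatrix},\quad\det Z=q,\qquad
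h(\mb p/q)a(q)=\gamma\begin{pmatrix}A&\mb b\\\mb0&1\end{pmatrix},\quad A=q^{1/n}Z^{-1},\quad\mb b=-Z^{-1}\mb s.\]
Let $\Gamma'$ be the principal congruence subgroup of level $m$ in $\SL(n,\Z)$. The sheet is a torus bundle over $\Gamma'\bsl\SL(n,\R)$, with base point $\Gamma'A$ and fibre coordinate $\mb b\in\R^n/m\Z^n$. For the points that lie over the support of $f$, we choose $\gamma$ so that $A$ is in a fixed compact set.

The group of units $u$ modulo $mq$ with $u\equiv1\pmod m$ permutes $P$. If $u\bar u\equiv1\pmod{mq}$, then for $u\mb p$ we may replace $(Z,\mb s)$ by $(Z,\bar u\mb s)$, and this does not change $\gamma$ modulo $m$. Thus $u$ sends $(\mb p/q,A,\mb b)$ to $(u\mb p/q,A,\bar u\mb b)$. Let $\mb k,\mb l\in\Z^n$ be not both zero. Detecting the condition on $u$ by additive characters and applying Weil's bound gives
\[\operatorname*{avg}_u\,e\Big(\frac{u\,\mb k\cdot\mb p/q+\bar u\,\mb l\cdot\mb b}m\Big)\ll_{m,\epsilon}q^\epsilon d^{-1/2},\]
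where $d$ is the least common denominator of $\mb k\cdot\mb p/q$ and $\mb l\cdot\mb b$. Now $Z\Z^n=\{\mb z:\mb p\cdot\mb z\equiv0\bmod q\}$, so $dZ^{-1}\mb k^t$ is integral. The columns of $Z$ and $\mb s$ generate $\Z^n$, so $d\mb lZ^{-1}$ is integral too. One of these two vectors is nonzero. Since $A$ is bounded, $d\gg q^{1/n}/(\|\mb k\|+\|\mb l\|)$.

Approximating $f$ by Fej\'er means in $(\mb x,\mb b)$, we may therefore replace $f$ by its integral over $(\mb x,\mb b)$, with an error $o(1)$. If $n=1$, the base is a point and the proof is complete. For Lipschitz $f$, Fej\'er means of degree $\lfloor q^{1/10}\rfloor$ then give
\begin{equation}\label{E:cong}
D_q(f)\ll\|f\|_\Lip\,q^{-1/20}\qquad(n=1,\ \Delta=\Gamma(m)).
\end{equation}

If $n\geq2$, then $\Gamma'$ acts transitively on $P$ by strong approximation, and replacing $\mb p$ by $\mb p\gamma'$ replaces $A$ by $A\gamma'$. The base points are thus uniformly distributed on the finite set $\Gamma'\bsl\Gamma'A\Gamma'$. This set has $\gg q^{n-1}$ elements, because $\Gamma'A$ determines $Z\Z^n$, and hence determines $\mb p\bmod q$ up to a unit. By a theorem of Eskin and Oh \cite{EO}, the sets $\Gamma'\bsl\Gamma'A\Gamma'$, for $A$ in the commensurator of $\Gamma'$, equidistribute in $\Gamma'\bsl\SL(n,\R)$ whenever their sizes tend to infinity. This completes the proof.
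\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
The finite group $\Gamma(m)/\Delta$ acts on $\Sigma_\Delta$ from the left and preserves $\nu_q$. Write $f=\bar f+f_0$, where $\bar f$ is the average of $f$ under this group. Then $D_q(\bar f)$ is bounded by \eqref{E:cong}, and $f_0$ has integral zero.

Let $g=\sfL w\sfR$ be as in \eqref{E:g}, and let $0\leq j<m$. A direct computation gives
\[h(j+p/q)a(q)=h(j)g^{-1}\smat1{b/q}01.\]
For $x,s\in[0,1]$, consider the function $g\mapsto f_0\big(j+x,\Delta h(j)g^{-1}\smat1s01\big)$ on $\Gamma/\Delta$. It sums to zero on each coset of $\Gamma(m)$. It is therefore a linear combination of matrix coefficients of those irreducible representations $\rho$ of $\Gamma/\Delta$ that are nontrivial on $\Gamma(m)$. The coefficients are functions of $(x,s)$ with Lipschitz norm $\ll\|f\|_\Lip$.

By \eqref{E:closure}, such a $\rho$ is nontrivial on every $\Gamma(r)$. Since $\Gamma(r)$ is normal and $\rho$ is irreducible, $\rho$ has no nonzero $\Gamma(r)$-fixed vector. Apply parts (a) and (b) of Theorem \ref{T:Kl} to these finitely many representations, and take the union of the exceptional sets. As $\#\FF_\Delta[q]=m\varphi(q)\gg q^{1-\delta/2}$, the result follows.
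\end{proof}

\section{Kloosterman sums of unitary representations}\label{S:Kl}

In this section $n=1$. Vectors carry the Euclidean norm and matrices the operator norm. We often use the fact that $\Gamma$ has $O(X^2)$ elements of norm at most $X$.

\subsection{Theorem \ref{T:Kl}(b) and (c)}

We first describe the example for (c). The metaplectic double cover of $G$ consists of the pairs $(g,\sqrt{cz+d})$, where $(c,d)$ is the bottom row of $g$. On matrices with nonnegative entries, the principal square root gives a continuous multiplicative section. The vector of Jacobi theta constants $(\theta_2,\theta_3,\theta_4)$ transforms under the preimage of $\Gamma$ by a unitary representation $\rho$ with finite image. This representation is genuine, meaning that the nontrivial element over the identity acts by $-1$. We restrict it to $\mcM$ by means of the section.

Let $q$ be odd and let $g$ be the matrix in \eqref{E:g}. The diagonal entry of $\rho(g)$ that belongs to $\theta_3$ vanishes unless $p$ and $b$ are both even. In that case it is the Jacobi symbol $(\frac{2p}q)$ times a constant, which is $1$ if $q\equiv1\pmod4$ \cite{Sh}. If $q$ is an odd square, the sum of this entry over $p$ thus counts the $p$ for which $p$ and $b$ are even. By Weil's bound this number is $(\frac14+o(1))\varphi(q)$, so the estimate in (a) fails for $\Phi=1$. (Rickards and Stange \cite{RS} used the multiplicativity of the Jacobi symbol on nonnegative matrices to produce related obstructions.)

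It remains to prove (M) in both cases, which we do by the thickening argument of \cite{EMc}. In case (c), $G$ and $\Gamma$ denote their double covers until the end of this subsection, and $W(g/T)$ is placed on the image of the section and extended by zero. Let $\Gamma_r$ be the group of elements of $\ker\rho$ that are congruent to the identity modulo $3r$. It has index $O(r^3)$.

Let $\mathcal H_r\subseteq L^2(\Gamma_r\bsl G)$ be the space of functions of mean zero in case (b), and the space of genuine functions in case (c). There is $\kappa_0\in(0,1)$, independent of $r$, such that
\begin{equation}\label{E:mix}
|\langle g\cdot v_1,v_2\rangle|\ll\|g\|^{-\kappa_0}\mathcal S(v_1)\mathcal S(v_2)\qquad(v_1,v_2\in\mathcal H_r),
\end{equation}
where $\mathcal S$ is the $L^2$ Sobolev norm of order one. Indeed, in case (b), Bourgain and Varj\'u \cite{BV} proved that the Cayley graphs of the reductions, modulo all integers, of a finitely generated Zariski dense subgroup of $\SL(2,\Z)$ form an expander family. By the comparison principle of Brooks and Burger \cite[Appendix B]{EHK}, the surfaces $\Gamma_r\bsl\mathbb H$ then have a uniform spectral gap. In case (c), every genuine irreducible unitary representation has a dense set of matrix coefficients in $L^{4+\epsilon}$ \cite{Ge}. In both cases \eqref{E:mix} follows from \cite{CHH}.

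Let $c(\gamma)$ be a matrix entry of $\rho(\gamma)\phi(\gamma)$. Let $\chi\geq0$ be a smooth function of integral one, supported in the $\epsilon$-neighbourhood of the identity, with $\mathcal S(\chi)\ll\epsilon^{-3}$. Put
\[v(g)=\sum_{\gamma\in\Gamma}c(\gamma)\chi(\gamma^{-1}g),\qquad v_0(g)=\sum_{\gamma\in\Gamma_r}\chi(\gamma^{-1}g).\]
Then $v\in\mathcal H_r$. In case (b) this is because $\rho$ has average zero on each coset of $\Gamma(r)$. Unfolding gives
\[\int_GW(g/T)\langle g\cdot v,v_0\rangle\,dg=\sum_{\gamma\in\Gamma}c(\gamma)\iint\chi(g_1)\chi(g_2)W(g_1^{-1}\gamma g_2/T)\,dg_1\,dg_2.\]
The right side is $\sum_\gamma c(\gamma)W(\gamma/T)+O(\epsilon\|W\|_\Lip T^2)$. By \eqref{E:mix}, the left side is $O(r^{3/2}\epsilon^{-6}\|W\|_\Lip T^{2-\kappa_0})$. Taking $\epsilon\asymp T^{-\kappa_0/7}$ proves (M). \qed

\subsection{Words}

The rest of the section proves Theorem \ref{T:Kl}(a). Put $\one=(1,1)$, so that $|w|=\one w\one^t$. Each of the maps $w\mapsto\one w$ and $w\mapsto w\one^t$ is a bijection from $\mcM$ onto the primitive vectors with positive entries. Given an integer $N\geq2$, call a word \emph{regular} if no letter occurs in it more than $N$ times in a row.

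\begin{lemma}\label{L:words}
Let $u,v\in\mcM$.
\begin{enumerate}[(a)]
\item We have $|s(uv)-s(u)|\leq2/|u|$ and $|x(uv)-x(v)|\leq2/|v|$.
\item If $u$ is regular, then $|u||v|/(N+2)\leq|uv|\leq|u||v|$. If also $|u|>N+2$, then every entry of $u$ is at least $|u|/(N+2)^2$.
\item The number of irregular words with $|w|=q$ is $O(q(\log q)^2/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(c,d)=\one u$. Both $s(uv)$ and $s(u)$ lie between $u_{11}/c$ and $u_{12}/d$, which differ by $1/(cd)\leq2/|u|$. Transposing gives the second inequality.

(b) If $\alpha\geq\beta\geq0$, $\alpha>0$ and $1\leq j\leq N$, then the entries of $(\alpha,\beta)\sfR^j$ differ by a factor of at most $N+1$. The same holds with the two letters interchanged. Applied to the last run of $u$, this bounds the ratio of the entries of $\one u$, which gives the first claim. If $|u|>N+2$, both letters occur in $u$, and the same bound holds for each row of $u$. By transposition it holds for each column, and the second claim follows.

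(c) This is a classical count; compare \cite{Za}. Suppose that $w=u\sfR^Nv$, and put $z=\one u$ and $y=v\one^t$. Then $q=zy+Nz_1y_2$, so $z_1y_2\leq q/N$. From $(p,q-p)v^{-1}=z\sfR^N$ we get $py_2\equiv z_1\pmod q$. For given $z_1$ and $y_2$, this congruence has at most $d=\gcd(y_2,q)$ solutions $p$, and none unless $d\mid z_1$. The number of words is therefore $\ll\sum_{d\mid q}d\cdot q\log q/(Nd^2)$. Runs of $\sfL$ are symmetric.
\end{proof}

For $X\geq2$, let $\mcP(X)$ be the set of words for which $(c,d)=\one w$ satisfies $\max(c,d)\leq X<c+d$. Deleting the last letter of $w$ changes $|w|$ from $c+d$ to $\max(c,d)$. Hence every word with $|w|>X$ has exactly one prefix in $\mcP(X)$, and this prefix has size in $(X,2X]$.

\subsection{Reduction to the minor arcs}

We consider $q\in(Q,2Q]$ with $Q$ large. We may assume that $\kappa\leq1$ in (M). Put $k_0=\lceil31000/\kappa\rceil$, and fix an integer $k\geq k_0$ with $6k_0/(k+k_0)\leq\varepsilon$. Define
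\[B=Q^{1/(k+k_0)},\qquad T=B^{k_0},\qquad N=\lfloor Q^\tau\rfloor,\qquad\text{so that }Q=TB^k\text{ and }T^6\leq Q^\varepsilon.\]
We write $X\lesssim Y$ if $X\leq N^CY$ for all large $Q$, where $C$ depends only on $k$. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. Finitely many exponents $C$ will occur, and we fix $\tau>0$ so small that $N^C\leq B^{1/100}$ for all of them. An error that is $O_A(Q^{-A})$ for every $A$ is called negligible and will usually be omitted.

Let $\mcB_2=\dots=\mcB_k$ be the set of regular words in $\mcP(B)$. Let $\mcB_1$ be the set of regular words with $N^{-2k}B\leq|w|\leq N^{2k}B$. By Lemma \ref{L:words}(b), all entries of a word in $\mcB_i$ are $\approx B$, and $\#\mcB_i\lesssim B^2$. A product $w_lw_{l-1}\cdots w_1$ with $w_i\in\mcB_i$ determines its factors, and so does a product $w_lw_{l-1}\cdots w_j$.

For $1\leq\sigma\leq2$, a word has at most one factorization
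\begin{equation}\label{E:fact}
w=w_*w_k\cdots w_1,\qquad w_*\in\mcP(\sigma T),\quad w_i\in\mcB_i.
\end{equation}
By Lemma \ref{L:words}(b), a regular word with $Q<|w|\leq2Q$ has exactly one. We average over $\sigma$ to obtain a Lipschitz weight on $w_*$. For a real matrix $g$ with $\one g=(c,d)$, put
\[W_0(g)=\min\big(1,(N+2)^2\min_{i,j}g_{ij}\big)_+\cdot\big(\min(2,c+d)-\max(1,c,d)\big)_+.\]
This function is supported in $[0,2]^4\cap\{c+d\geq1\}$, and $\|W_0\|_\Lip\lesssim1$. At $g=w_*/T$, the second factor is the measure of the set of $\sigma\in[1,2]$ with $w_*\in\mcP(\sigma T)$. When this measure is positive and $w_*$ is regular, the first factor equals $1$.

Fix $\omega_1,\omega_2\in\frac12\Z$ with $|\omega_i|\leq N$, and let $S(q)=\sum_{|w|=q}\rho(w)e(\omega_1x(w)+\omega_2s(w))$. Parts (a) and (c) of Lemma \ref{L:words} give
\begin{equation}\label{E:S}
S(q)=\sum_{\substack{w=w_*w_k\cdots w_1\\|w|=q}}W_0(w_*/T)\rho(w)\,e(\omega_1x(w_1)+\omega_2s(w_*))+O\Big(\frac{Q(\log Q)^2}N\Big),
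\end{equation}
where the sum is over $w_*\in\mcM$ and $w_i\in\mcB_i$.

Given functions $\alpha_i:\mcB_i\to\C$ with $|\alpha_i|\leq1$, define functions of a row vector $\xi\in\R^2$ by
\begin{equation}\label{E:El}
E_0(\xi)=e(\xi\one^t),\qquad E_l(\xi)=\sum_{w\in\mcB_l}\alpha_l(w)E_{l-1}(\xi w)\quad(1\leq l\leq k).
\end{equation}
Expand $\rho(w)=\rho(w_*)\rho(w_k)\cdots\rho(w_1)$ into matrix entries. Each entry of the sum in \eqref{E:S} becomes a sum of $(\dim\rho)^k$ integrals $\int_0^1U(\theta)e(-q\theta)\,d\theta$, where
\[U(\theta)=\sum_{w_*}\rho_{ij}(w_*)W_0(w_*/T)e(\omega_2s(w_*))\,E_k(\theta\one w_*).\]

For $r\in\N$, let $\mathfrak A_r\subseteq\R/\Z$ be the union of the arcs $|\theta-t/r|\leq B^2/Q$ with $\gcd(t,r)=1$. Put $R_0=B^{6000}$. Let $\mathfrak M=\bigcup_{r\leq R_0}\mathfrak A_r$, and let $\mathfrak m$ be its complement. The following proposition holds for arbitrary $\alpha_i$.

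\begin{proposition}\label{P:minor}
Let $x_0\in\Z^2$ be a primitive row vector with positive entries and $\|x_0\|\asymp T$. For $Q<q\leq2Q$,
\[\int_{\mathfrak m}E_k(\theta x_0)e(-q\theta)\,d\theta=S_1(q)+S_2(q),\qquad|S_1(q)|\lesssim\frac Q{BT^2},\qquad\sum_q|S_2(q)|^2\lesssim Q^{5/2}T.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:Kl}(a), assuming Proposition \ref{P:minor}]
Let $\theta=t/r+\beta\in\mathfrak M$. Fix $w_k,\dots,w_1$, and put $y=w_k\cdots w_1\one^t$, so that $\|y\|\lesssim Q/T$. Apply (M) to the sum over $w_*$, with
\[\phi(w)=e(t\one wy/r),\qquad W(g)=W_0(g)\,e(\omega_2s(g)+\beta T\one gy).\]
Here $\|W\|_\Lip\lesssim B^2$. Hence $|U(\theta)|\lesssim B^{2k}r^3B^2T^{2-\kappa}=Q^2r^3B^2T^{-\kappa}$, and
\[\int_{\mathfrak M}|U(\theta)|\,d\theta\lesssim QR_0^5B^4T^{-\kappa}\leq Q/B.\]

On $\mathfrak m$, apply Proposition \ref{P:minor} with $x_0=\one w_*$ for each of the $O(T^2)$ words $w_*$. The terms $S_1$ contribute $\lesssim Q/B$ for every $q$. By Minkowski's inequality, the terms $S_2$ contribute a sequence whose squared $\ell^2$ norm is $\lesssim Q^{5/2}T^5$. This sequence exceeds $Q/B$ in absolute value for $\lesssim Q^{1/2}T^5B^2$ values of $q$.

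There are $\lesssim1$ choices of frequencies and matrix entries. After removing at most $Q^{1/2}T^6\leq Q^{1/2+\varepsilon}$ values of $q$, we therefore have $\|S(q)\|\ll Q(\log Q)^2/N$ for all $\omega_1,\omega_2$ as above.

Given $\Phi$, extend it by reflection to a function of period $2$ in each variable, and replace it by its Fej\'er mean of degree $J=\lfloor N^{1/4}\rfloor$. The uniform error is $O(\|\Phi\|_\Lip(\log J)/J)$, and the mean has $O(J^2)$ terms. The sum in the theorem is thus $O(\|\Phi\|_\Lip Q(\log Q)^2N^{-1/4})$. Take $\delta=\tau/5$, and let $Q$ run over the powers of $2$.
\end{proof}

\subsection{Two estimates in $\SL(2,\Z)$}

\begin{lemma}\label{L:Xi}
For $Y\geq2$ and every nonzero column vector $z\in\R^2$,
\[\sum_{\gamma\in\Gamma,\ \|\gamma\|\leq Y}\|\gamma z\|^{-1}\ll Y(\log Y)\,\|z\|^{-1}.\]
\end{lemma}

\begin{proof}
Since $\Gamma$ is discrete, the sum is $\ll\int_{\|g\|\leq2Y}\|gz\|^{-1}\,dg$. Write $g=k_1\diag(y,y^{-1})k_2$, with $y\geq1$ and rotations $k_1,k_2$. Haar measure is $\ll y\,dy\,dk_1\,dk_2$, and the average of $\|gz\|^{-1}$ over $k_2$ is $\ll\|z\|^{-1}\log(2y)/y$.
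\end{proof}

The \emph{level} of a representation of $\Gamma$ with congruence kernel is the least $d$ for which it is trivial on $\Gamma(d)$. An irreducible representation of level $d$ has dimension $\gg_\epsilon d^{1-\epsilon}$; see \cite{NW}. The next lemma is a version of the argument of \cite{SX,Ga} with arbitrary coefficients.

\begin{lemma}\label{L:SX}
Let $Y\geq2$, and let $\pi$ be an irreducible unitary representation of level $d\geq Y^{10}$. If $|b(\gamma)|\leq1$ and $b$ is supported on $\|\gamma\|\leq Y$, then $\pi(b)=\sum_\gamma b(\gamma)\pi(\gamma)$ has norm $O(Y^{1.7})$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of the symmetric set $\{\gamma:\|\gamma\|\leq Y\}$. Iterating Lemma \ref{L:Xi} gives $\sum_\gamma\chi^{*j}(\gamma)\|\gamma z\|^{-1}\leq(CY\log Y)^j$ for unit vectors $z$. For a given $\gamma$, choose $z$ with $\|\gamma z\|=\|\gamma\|^{-1}$. This shows that
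\[\chi^{*j}(\gamma)\leq(CY\log Y)^j/\|\gamma\|.\]

Every element of $\Gamma(d)$ has trace congruent to $2$ modulo $d^2$. Choosing the diagonal entries first and then using the divisor bound, we find that $\Gamma(d)$ has $\ll X^\epsilon(X/d+1)(X/d^2+1)$ elements of norm at most $X$. Therefore the sum of $\|\gamma\|^{-1}$ over these elements is $\ll X^{1+\epsilon}/d^3$ when $X\geq d^3$.

Let $j$ be the least integer with $Y^{2j}\geq d^3$. Take the trace of $(b^**b)^{*j}$ in the regular representation of $\Gamma/\Gamma(d)$, where $b^*(\gamma)=\overline{b(\gamma^{-1})}$. This gives
\[(\dim\pi)\|\pi(b)\|^{2j}\leq d^3\sum_{\gamma\in\Gamma(d)}\chi^{*2j}(\gamma)\ll_\epsilon(CY\log Y)^{2j}\,Y^{2j(1+\epsilon)}.\]
Hence $\|\pi(b)\|\ll_\epsilon Y^{2+2\epsilon}d^{-(1-\epsilon)/(2j)}$. Since $Y^{2j}<d^3Y^2\leq d^{3.2}$, we have $d^{1/(2j)}>Y^{0.3125}$. The lemma follows on taking $\epsilon$ small.
\end{proof}

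\subsection{The sums $E_l$ near rational points}

The function $E_l$ is a trigonometric polynomial on $\R^2/\Z^2$ with $\lesssim B^{2l}$ terms. Its frequencies $w_l\cdots w_1\one^t$ are distinct primitive vectors with entries $\approx B^l$, and its coefficients are bounded by $1$. In particular,
\begin{equation}\label{E:Pars}
\int_{\R^2/\Z^2}|E_l|^2\lesssim B^{2l}.
\end{equation}

For $r\leq2\sqrt Q$, let $P_r$ be the set of primitive row vectors modulo $r$. The group $\Gamma$ acts unitarily on $\ell^2(P_r)$ by $(\pi(\gamma)f)(u)=f(u\gamma)$. Put
\[\bE_{l,r}(\xi)=\big(E_l(u/r+\xi)\big)_{u\in P_r},\qquad\text{so that}\qquad\bE_{l,r}(\xi)=\sum_{w\in\mcB_l}\alpha_l(w)\pi(w)\bE_{l-1,r}(\xi w).\]
Let $D=B^{1100}$, and let $\Pi_r$ be the orthogonal projection of $\ell^2(P_r)$ onto the sum of its irreducible subrepresentations of level greater than $D$. It commutes with $\pi$, so $\Pi_r\bE_{l,r}$ satisfies the same recursion.

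These functions are essentially constant at scale $B^{-l}$. To make this precise, choose $Y\approx B^l$ larger than $NB^l$ and than the norms of all frequencies of $E_l$. Put $\Theta_l(\xi)=Y^2\Theta(Y\xi)$, where $\Theta$ is a fixed Schwartz function whose Fourier transform is $1$ on the unit disc. Let $E$ be $E_l$, or a coordinate of $\bE_{l,r}$ or $\Pi_r\bE_{l,r}$. Then $E=E*\Theta_l$ and $|\Theta_l|\lesssim B^{2l}$. Up to negligible errors,
\begin{equation}\label{E:loc}
E(\xi)=\int_{\|\zeta-\xi\|\leq B^{-l}}E(\zeta)\Theta_l(\xi-\zeta)\,d\zeta,\qquad|E(\xi)|^2\lesssim B^{2l}\int_{\|\zeta-\xi\|\leq B^{-l}}|E(\zeta)|^2\,d\zeta.
\end{equation}

We shall also use an elementary fact about lattices.
\begin{equation}\label{E:lat}
\parbox{0.86\textwidth}{A symmetric convex set of area $V$ contains $O(1+V/r)$ pairwise non-proportional vectors of a lattice of covolume $r$.}
\end{equation}
Indeed, if the set contains two independent lattice vectors, it contains $O(V/r)$ lattice points in all.

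Our first step replaces the integral along the line $\R x_0$ by an integral over the plane. Note that $E_k((t/r+\beta)x_0)=\bE_{k,r}(\beta x_0)(tx_0)$.

\begin{lemma}\label{L:line}
Let $\Pi$ be $\Pi_r$ or the identity, let $1\leq j<k$, and put $l=k-j$. Then
\[\sum_{t\in(\Z/r\Z)^\times}\int_J\big|(\Pi\bE_{k,r}(\beta x_0))(tx_0)\big|^2\,d\beta\lesssim QB^2\int_\mcD\|\Pi\bE_{l,r}(\xi)\|^2\,d\xi\]
in each of the following cases.
\begin{enumerate}[(a)]
\item $J=\pm[K/Q,2K/Q]$ with $B^2\leq K\leq Q$ and $B^{2j}\leq B^2rK$, and $\mcD$ is a square on which both coordinates of $\pm\xi$ are positive and $\approx KB^{-l}$.
\item $J=[-B^2/Q,B^2/Q]$ and $B^{2j}\leq B^2r$, and $\mcD$ is a disc about $0$ of radius $\approx B^{2-l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ run over the vectors $x_0w_k\cdots w_{l+1}$. These are $\lesssim B^{2j}$ distinct primitive vectors with positive entries $\approx TB^j$. By the recursion, $(\Pi\bE_{k,r}(\beta x_0))(tx_0)$ is a sum of the values $(\Pi\bE_{l,r}(\beta x))(tx)$, with coefficients bounded by $1$. By the Cauchy--Schwarz inequality and \eqref{E:loc}, the left side of the claimed bound is
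\[\lesssim B^{2k}\sum_x\sum_t\int_J\int_{\|\xi-\beta x\|\leq B^{-l}}\big|(\Pi\bE_{l,r}(\xi))(tx)\big|^2\,d\xi\,d\beta.\]
Since $Q=TB^{j+l}$, every $\xi$ that occurs lies in a set $\mcD$ of the stated form.

Fix $\xi$ and $u=tx\in P_r$. Each $x$ determines $t$ and confines $\beta$ to a set of measure $\lesssim B^{-l}/(TB^j)=1/Q$. Moreover $x$ lies in the lattice $\Z u+r\Z^2$, which has covolume $r$.

In case (b), $x$ lies in a disc about $0$ of area $\lesssim T^2B^{2j}$. In case (a), $x$ is also within $B^{-l}/|\beta|\leq TB^j/K$ of the line $\R\xi$, so it lies in a symmetric rectangle of area $\lesssim T^2B^{2j}/K$. In either case \eqref{E:lat} leaves $\lesssim T^2B^2$ choices of $x$. The lemma follows, since $B^{2k}Q^{-1}T^2B^2=QB^2$.
\end{proof}

Away from the centres of the arcs there is square-root cancellation on average.

\begin{lemma}\label{L:orth}
Let $B^2\leq K\leq Q$ and $0\leq l\leq k$. If $\mcD$ is a square as in Lemma \ref{L:line}(a), then
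\[\int_\mcD\|\bE_{l,r}(\xi)\|^2\,d\xi\lesssim r^2K^2.\]
\end{lemma}

\begin{proof}
We first observe that an angular sector of opening $\lesssim B^{-2}$ meets the cone spanned by the columns of $w$ for only $\lesssim1$ words $w\in\mcB_l$. Indeed, that cone has opening $\lesssim B^{-2}$, so the first column of $w$ lies in a fixed sector of radius $\lesssim B$ and area $\lesssim1$. By \eqref{E:lat} there are $\lesssim1$ choices for this column, and each extends in $\lesssim1$ ways to a matrix in $\Gamma$ of norm $\lesssim B$. The same observation holds for the cones spanned by the rows.

We now use induction on $l$. The case $l=0$ is trivial. By complex conjugation we may assume that $\mcD=[A_1,A_2]^2$ with $A_1,A_2\approx KB^{-l}$. Let $\chi\geq0$ be a smooth function that equals $1$ on $\mcD$, is supported in $[A_1/2,2A_2]^2$, and has derivatives of each order $i$ bounded by $O_i(A_1^{-i})$. Its Fourier transform is negligible at frequencies of norm greater than $N/A_1\approx B^l/K$.

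Insert \eqref{E:El} into $\int\chi(\xi)|E_l(u/r+\xi)|^2\,d\xi$ and expand the square. The term indexed by $w,w'\in\mcB_l$ has frequencies $wy-w'y'$, where $wy$ and $w'y'$ have norm $\approx B^l$ and lie in the column cones of $w$ and $w'$. So this term is negligible unless the two cones are within an angle $\lesssim1/K\leq B^{-2}$ of each other. For each $w$ this leaves $\lesssim1$ words $w'$. Using $2|ab|\leq|a|^2+|b|^2$ and summing over $u$, we obtain
\[\int_\mcD\|\bE_{l,r}(\xi)\|^2\,d\xi\lesssim\sum_{w\in\mcB_l}\int\chi(\xi)\|\bE_{l-1,r}(\xi w)\|^2\,d\xi.\]
The substitution $\zeta=\xi w$ preserves area. Both coordinates of $\zeta$ are $\approx KB^{1-l}$, and $\zeta$ lies in the row cone of $w$. Each $\zeta$ therefore arises from $\lesssim1$ words $w$, and the induction hypothesis finishes the proof.
\end{proof}

It remains to treat the centres of the arcs. Choose radii $\eta_l\approx B^{2-l}$, for $0\leq l\leq k$, so that $\eta_l\geq2B^{-l}$, the disc of radius $\eta_l$ contains the disc in Lemma \ref{L:line}(b), and $\eta_{l-1}\geq2\|w\|\eta_l$ for all $w\in\mcB_l$. The choice $\eta_l=N^{C(k+1-l)}B^{2-l}$ works for large $C$. Define
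\[f_l(r,u)=B^{-2l}\sup_{\|\xi\|\leq\eta_l}|E_l(u/r+\xi)|,\qquad g_l(r)=B^{-2l}\sup_{\|\xi\|\leq\eta_l}\|\Pi_r\bE_{l,r}(\xi)\|.\]
Clearly $g_l(r)^2\leq\sum_uf_l(r,u)^2$.

The next lemma is a large sieve inequality. For a general trigonometric polynomial there would be an extra term, because many rational points can lie on one line of small height. The recursion \eqref{E:El} lets us remove that term. The use of the reciprocal of the shortest vector as a test function goes back to Eskin and Margulis \cite{EM}.

\begin{lemma}\label{L:sieve}
For $1\leq R\leq\sqrt Q$ and $0\leq l\leq k$,
\[\sum_{R<r\leq2R}\ \sum_{u\in P_r}f_l(r,u)^2\lesssim1+B^8R^3B^{-2l}.\]
\end{lemma}

\begin{proof}
For $u\in P_r$, let $\Lambda_u$ be the lattice of integral column vectors $z$ with $uz\equiv0\pmod r$. It has covolume $r$, and $\Lambda_{uw}=w^{-1}\Lambda_u$. Let $z_u$ be a shortest nonzero vector in it. Call $(r,u)$ \emph{deep} if $\|z_u\|<\sqrt R/B^2$, and \emph{shallow} otherwise.

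Let $u/r\neq u'/r'$ be points of $\R^2$ that represent shallow pairs. The rotation of $r'u-ru'$ through a right angle is a nonzero vector of $\Lambda_u$. Hence
\[\|u/r-u'/r'\|\geq\|z_u\|/(rr')\geq R^{-3/2}/(4B^2).\]
A disc of radius $2\eta_l$ thus contains $\lesssim1+B^8R^3B^{-2l}$ shallow points. By \eqref{E:loc} and \eqref{E:Pars},
\begin{equation}\label{E:shallow}
\sum_{\text{shallow}}f_l(r,u)^2\lesssim B^{-2l}\sum_{\text{shallow}}\int_{\|\xi\|\leq2\eta_l}|E_l(u/r+\xi)|^2\,d\xi\lesssim1+B^8R^3B^{-2l}.
\end{equation}

Now let $l\geq1$, and define an operator on $\ell^2(P_r)$ by
\[\mathcal Tf(u)=\sum_{w\in\mcB_l}f(uw)\quad\text{if $(r,u)$ is deep},\qquad\mathcal Tf(u)=0\quad\text{otherwise}.\]
If $(r,u)$ is deep, then $w^{-1}z_u$ is a primitive vector of $\Lambda_{uw}$ of norm $\lesssim\sqrt R/B$, which is less than $\sqrt r$. Two independent vectors of $\Lambda_{uw}$ have norms whose product is at least $r$. Therefore $z_{uw}=\pm w^{-1}z_u$. Put $\psi(u)=\|z_u\|^{-1}$. Lemma \ref{L:Xi} gives
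\[\mathcal T\psi(u)\leq\sum_{w\in\mcB_l}\|w^{-1}z_u\|^{-1}\lesssim B\psi(u),\qquad\mathcal T^*\psi(u)\leq\sum_{w\in\mcB_l}\|wz_u\|^{-1}\lesssim B\psi(u).\]
By Schur's test, $\|\mathcal T\|\lesssim B$. By \eqref{E:El} and the choice of the radii, $f_l(r,u)\leq B^{-2}\sum_wf_{l-1}(r,uw)$. Hence
\[\sum_{\text{deep}}f_l(r,u)^2\lesssim B^{-2}\sum_{R<r\leq2R}\ \sum_{u\in P_r}f_{l-1}(r,u)^2.\]
Together with \eqref{E:shallow}, this proves the lemma by induction on $l$. The case $l=0$ holds because $f_0=1$.
\end{proof}

\begin{lemma}\label{L:gain}
For $100\leq l\leq k$ we have $g_l(r)\lesssim B^{-25}g_{l-100}(r)$.
\end{lemma}

\begin{proof}
Put $l'=l-100$, and let $M$ run over the products $w_l\cdots w_{l'+1}$. These are distinct and have norm at most $Y$, for some $Y\approx B^{100}$. Let $\|\xi\|\leq\eta_l$, so that $\|\xi M\|\leq\eta_{l'}/2$. The recursion and \eqref{E:loc} give
\[\Pi_r\bE_{l,r}(\xi)=\int_{\|\zeta\|\leq\eta_{l'}}\Big(\sum_Mb_{\xi,\zeta}(M)\pi(M)\Big)\Pi_r\bE_{l',r}(\zeta)\,d\zeta,\qquad|b_{\xi,\zeta}(M)|\lesssim B^{2l'}.\]
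Since $D\geq Y^{10}$, Lemma \ref{L:SX} shows that the operator in parentheses has norm $\lesssim B^{2l'+170}$ on the range of $\Pi_r$. The disc of integration has area $\lesssim B^{4-2l'}$. Thus $B^{2l}g_l(r)\lesssim B^{174}B^{2l'}g_{l'}(r)$, which is stronger than the claim.
\end{proof}

\subsection{Proof of Proposition \ref{P:minor}}

Put $R_1=\sqrt Q/(2B)$. The arcs that make up the sets $\mathfrak A_r$, for $r\leq R_1$, are pairwise disjoint. Let $\mathfrak m'$ be the complement of their union. For $\theta=t/r+\beta\in\mathfrak A_r$ with $R_0<r\leq R_1$, write
\[E_k(\theta x_0)=U_1(\theta)+U_2(\theta),\qquad U_2(\theta)=(\Pi_r\bE_{k,r}(\beta x_0))(tx_0).\]
On $\mathfrak m'$, put $U_1=0$ and $U_2(\theta)=E_k(\theta x_0)$. Define $S_i(q)=\int_{\mathfrak m}U_i(\theta)e(-q\theta)\,d\theta$. We estimate $S_1$ directly. For $S_2$, Bessel's inequality shows that it suffices to prove $\int_{\mathfrak m}|U_2|^2\lesssim Q^{5/2}T$.

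\medskip\noindent\textbf{The term $S_1$.}
For $d\mid r$, let $\mathcal A_d$ be the operator that averages a function on $P_r$ over residue classes modulo $d$. These classes are the orbits of $\Gamma(d)$, so $\mathcal A_d$ is the projection onto the subrepresentations of level dividing $d$. By M\"obius inversion, $1-\Pi_r$ is a sum of at most $D^2$ operators $\pm\mathcal A_d$ with $d\leq D$.

Consider one such operator and one frequency $y$ of $E_k$. Its contribution to $\sum_tU_1(t/r+\beta)e(-qt/r)$ has absolute value at most
\begin{equation}\label{E:old}
\Big|\sum_{t\in(\Z/r\Z)^\times}\ \operatorname*{avg}_{\substack{u\in P_r\\u\equiv x_0\ (\mathrm{mod}\ d)}}e\Big(\frac{t(uy-q)}r\Big)\Big|.
\end{equation}
This expression factors over the prime powers $\ell^a\,\|\,r$. Let $\ell^b\,\|\,d$, and recall that $y$ is primitive.
\begin{itemize}
\item If $b=a$, the factor is at most $\ell^a$.
\item If $0<b<a$, or if $b=0$ and $a\geq2$, the average over $u$ vanishes.
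\item If $b=0$ and $a=1$, the average of $e(tuy/\ell)$ is $-1/(\ell^2-1)$, so the factor is at most $\gcd(q,\ell)/(\ell^2-1)$.
\end{itemize}
Hence \eqref{E:old} is $O(d^3\gcd(q,r)/r^2)$. By the divisor bound, $\sum_{r>R_0}\gcd(q,r)/r^2\lesssim1/R_0$. There are $\lesssim Q^2/T^2$ frequencies, and each arc has length $2B^2/Q$. Therefore
\[|S_1(q)|\lesssim\frac{Q^2}{T^2}\cdot\frac{B^2}Q\cdot\frac{D^5}{R_0}\leq\frac Q{BT^2}.\]

\medskip\noindent\textbf{The set $\mathfrak m'$.}
By Dirichlet's theorem, each $\theta\in\mathfrak m'$ has the form $t/r+\beta$ with $r\leq R_1$, $\gcd(t,r)=1$ and $B^2/Q<|\beta|\leq1/(rR_1)$. Cover this range of $\beta$ by dyadic intervals $\pm[K/Q,2K/Q]$, where $B^2\leq K\leq Q/(rR_1)$. For each $r$ and $K$, let $j$ be the least integer with $B^{2j}\geq rK$. Then $1\leq j<k$, because $rK\leq2B\sqrt Q$ and $k\geq k_0$. Lemma \ref{L:line}(a), with $\Pi$ the identity, and Lemma \ref{L:orth} give
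\[\int_{\mathfrak m'}|U_2|^2\lesssim\sum_{r\leq R_1}\sum_KQB^2r^2K^2\lesssim QB^2\cdot R_1\cdot\frac{Q^2}{R_1^2}\lesssim Q^{5/2}B^3.\]

\medskip\noindent\textbf{The arcs $\mathfrak A_r$.}
Let $R_0\leq R\leq R_1$, and consider the moduli $r\leq R_1$ with $R<r\leq2R$. Choose $j$ with $R\leq B^{2j}<B^2R$, and put $l=k-j$. Since $R^2\leq Q$,
\begin{equation}\label{E:l}
\frac{R^{3/2}}{TB}\leq B^l\leq\frac Q{\sqrt R}.
\end{equation}
Lemma \ref{L:line}(b) gives
\[\sum_r\int_{\mathfrak A_r}|U_2|^2\lesssim QB^2\eta_l^2B^{4l}\sum_rg_l(r)^2\lesssim QB^{6+2l}\sum_rg_l(r)^2.\]
Let $l'=l-100i$, where $i\geq0$ is the largest integer with $B^{l-100i}\geq R^{3/2}$. If there is no such integer, take $l'=l$. In both cases $l'\geq0$ and $R^{3/2}/(TB)\leq B^{l'}<B^{100}R^{3/2}$. Applying Lemma \ref{L:gain} repeatedly and then Lemma \ref{L:sieve}, we get
\[\sum_rg_l(r)^2\lesssim B^{-(l-l')/2}\sum_rg_{l'}(r)^2\lesssim B^{-l/2}B^{50}R^{3/4}\cdot B^{10}T^2.\]
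In fact $B^l=Q/(TB^j)\leq Q/(T\sqrt R)$, which sharpens the upper bound in \eqref{E:l}. Consequently
\[\sum_r\int_{\mathfrak A_r}|U_2|^2\lesssim QB^{66}T^2\big(B^l\sqrt R\big)^{3/2}\leq Q^{5/2}B^{66}T^{1/2}\leq Q^{5/2}T.\]
There are $O(\log Q)$ dyadic values of $R$. This proves Proposition \ref{P:minor}, and with it Theorems \ref{T:main} and \ref{T:Kl}. \qed

\section{Orbits, modular symbols and Frobenius numbers}\label{S:app}

\subsection{Corollary \ref{C:orbit}}
By definition, $\nu_q(\Sigma_\bA)>0$ exactly when $q$ is admissible, and this quantity takes only finitely many values. The indicator function of $\Sigma_\bA$ is locally constant on $\Sigma_\Delta$. Also, $\Delta h(\mb r)a(q)\in\Sigma_\bA$ if and only if $\mb r\in\FF_\bA[q]$. Apply Theorem \ref{T:main} to the product of this indicator function with a Lipschitz function on $\T^n_\Delta$. \qed

\subsection{Corollary \ref{C:modsym}}
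For $1\leq j<\ell$ and $\gamma\in\SL(2,\Z)$, put $\Xi(\gamma)=e(j\psi(\{\infty,\gamma\infty\})/\ell)$. Its restriction $\chi$ to $\Gamma_0(M)$ is a character whose kernel is not a congruence subgroup, and $\Xi(\gamma'\gamma)=\chi(\gamma')\Xi(\gamma)$ for $\gamma'\in\Gamma_0(M)$. So $\Xi$ is a matrix coefficient of the representation induced from $\chi$. This representation is unitary and has finite image. A nonzero $\Gamma(r)$-fixed vector in it would make $\chi$ trivial on $\Gamma(rM)$, so there is no such vector.

The matrix $\sfL w\sfR\smat0{-1}10$ sends $\infty$ to $b/q$, in the notation of \eqref{E:g}. Theorem \ref{T:Kl} therefore shows that, for $q$ outside the exceptional set,
\[\sum_{\substack{0<b<q\\\gcd(b,q)=1}}e\big(j\psi(\{\infty,b/q\})/\ell\big)\Phi(b/q)\ll\|\Phi\|_\Lip\,q^{1-\delta}.\]
Approximate the indicator function of $I$ by a function with Lipschitz norm $O(q^{\delta/2})$, and sum over the characters of $\Z/\ell\Z$. The trivial character gives the main term. The corollary follows with a smaller $\delta$. \qed

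\subsection{Corollary \ref{C:Frob}}
Let $\mb a=(\mb p,q)$ and $\mb x=\mb p/q\in\mcD$, and write $\Gamma h(\mb x)a(q)=\Gamma\smat A{\mb b}{\mb0}1$. Marklof \cite{M1} (see also \cite[Section 5]{H}) showed that
\[\frac{F(\mb a)+a_1+\dots+a_{n+1}}{(a_1\cdots a_{n+1})^{1/n}}\]
is the covering radius of the standard simplex with respect to the lattice
\[\Z^n(A^t)^{-1}\diag(x_1,\dots,x_n)(x_1\cdots x_n)^{-1/n}.\]
He also showed that the covering radius is a continuous function of the lattice, and that $\Psi_{n+1}$ is continuous.

For fixed $\mb x$, this lattice is Haar distributed under each measure $\mu_{\mb a}$. The set of points of $\mcD\times\Sigma_\bA$ where the covering radius exceeds $R$ therefore has relative measure $\Psi_{n+1}(R)$ for $\lambda_\Delta\times\nu_q$, and its boundary has measure zero. Theorem \ref{T:main}(a) applies to this set. Finally, $(a_1+\dots+a_{n+1})/(a_1\cdots a_{n+1})^{1/n}=O(q^{-1/n})$ uniformly on $\mcD$, so this term does not affect the limit. \qed

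\end{document}
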